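\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fG}{\mathfrak{G}}

\begin{document}

\title[Gradient condition and Green--Kubo formula]
{A short proof that the dynamical part of the Green--Kubo formula vanishes only for gradient systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a reversible particle system with a product equilibrium measure, Sasada proved that the diffusion coefficient equals the static part of the Green--Kubo formula exactly when the system satisfies the gradient condition. The key theorem says that a centered local function whose spatial covariances sum to zero is a sum of discrete gradients of local functions. We give a short proof of this theorem that uses only finite sums and Fubini's theorem. It is the same in every dimension and needs no separability assumption.

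As an application, we read off an explicit criterion for stochastic energy exchange models.
\end{abstract}

\maketitle

\section{Introduction}

The Green--Kubo formula writes the diffusion coefficient of a reversible interacting particle system as a static average plus a time integral of current correlations. The time integral vanishes if the current is a sum of discrete gradients of local functions (cf.\ \cite{KL,Sp}). Sasada \cite{S18} proved the converse for product equilibrium measures whose single site $L^2$ space is separable. Her argument rests on a statement about the measure alone (Theorem \ref{thm:main} below): a centered local function $f$ with $\sum_x\langle f\,\tau_x f\rangle=0$ is a sum of gradients. To prove it, she expands $f$ in a product orthonormal basis, sorts the basis into translation orbits, and sums by parts in each orbit, along a path filling a box when $d\ge2$. An $L^2$ estimate and an analysis of supports then show that the resulting series converge to local functions. For $d=1$, the statement was also obtained by Janson \cite[Theorem 2]{J} (numbering the theorems consecutively), through weak limits of partial sums.

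In this paper we replace all of these steps by one telescoping sum. We integrate out the variables of $f$ one at a time in lexicographic order, and shift each increment so that its last site is the origin. The sum $h$ of the shifted increments differs from $f$ by gradients, and it is orthogonal to its own translates. Hence $\sum_x\langle f\,\tau_xf\rangle=\langle h^2\rangle$, and the theorem follows.

The ideas behind this construction are classical. For $d=1$ it is the martingale-coboundary decomposition of Gordin \cite{G69}, applied to a local function. The lexicographic order is a standard tool in central limit theorems for random fields (cf.\ \cite{De,P}), and Penrose \cite{P} expresses a limiting variance as the second moment of a lexicographic martingale difference. For $d\ge2$, Gordin's decomposition has been extended to multiparameter martingales, with $2^d$ terms, in \cite{G09,VW,EG,V}. One could also reach Theorem \ref{thm:main} from those results by tracking the locality of each term. Our observation is that a single total order suffices, and that for a local function it makes the decomposition a finite identity between local functions. We are not aware of an earlier proof of the theorem along these lines, and we use none of the results just mentioned.

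Section \ref{sec:setting} fixes the setting and states the theorem together with its consequence for the diffusion coefficient. Section \ref{sec:proof} contains the whole proof of the theorem. In Section \ref{sec:energy} we carry out the construction for energy exchange models.

\section{Setting and main result}\label{sec:setting}

Let $(X,\mathcal F,\nu)$ be any probability space, and equip $\Omega=X^{\Z^d}$ with the product measure $\mu=\nu^{\Z^d}$. We write $\eta=(\eta_x)_{x\in\Z^d}$ for a configuration and $\langle\cdot\rangle$ for the expectation under $\mu$. Functions that agree $\mu$-almost everywhere are identified. Let $\cD$ be the space of real functions in $L^2(\mu)$ that are local, that is, depend on finitely many sites.

The shifts are $(\tau_z\eta)_x=\eta_{x+z}$ and $\tau_zf=f\circ\tau_z$. Thus, if $f$ depends on the sites in $\Lambda$, then $\tau_zf$ depends on those in $\Lambda+z$. With $e_1,\dots,e_d$ the unit vectors, the gradient space is
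\[
\fG:=\Big\{\sum_{\alpha=1}^d(\tau_{e_\alpha}g_\alpha-g_\alpha)\ ;\ g_1,\dots,g_d\in\cD\Big\}.
\]
For $f,g\in\cD$, put
\[
\langle f|g\rangle:=\sum_{x\in\Z^d}\big(\langle g\,\tau_xf\rangle-\langle f\rangle\langle g\rangle\big).
\]
By independence, only finitely many terms are nonzero. This bilinear form is symmetric, and its kernel is the set of $f\in\cD$ such that $\langle f|g\rangle=0$ for all $g\in\cD$. The shifts in \cite{S18} have the opposite sign, which changes neither $\fG$ nor $\langle\cdot|\cdot\rangle$.

The dynamics, which enters only the corollaries, is that of \cite{S18}. Its formal generator is $L=\sum_{x,y}L_{x,y}$, where the operators $L_{x,y}:\cD\to\cD$ are symmetric and non-positive in $L^2(\mu)$, annihilate constants, and satisfy
\[
L_{x,y}=L_{y,x}=\tau_xL_{0,y-x}\tau_{-x}.
\]
They vanish when $x=y$ and when $x-y$ lies outside a fixed finite set. There is a conserved quantity $\xi_x=\xi(\eta_x)\in L^2(\mu)$, with $L_{x,y}(\xi_x+\xi_y)=0$ and $L_{x,y}\xi_z=0$ for $z\ne x,y$. Its currents are
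\[
j_{0,x}:=2L_{0,x}\xi_0,\qquad j_\alpha:=\sum_{x}x_\alpha\, j_{0,x}\quad(\alpha=1,\dots,d).
\]
They belong to $\cD$, and they have mean zero because $L_{0,x}$ is symmetric and annihilates constants. The \emph{gradient condition} is the requirement that $j_\alpha\in\fG$ for every $\alpha$.

Let $D$ be the bulk diffusion matrix and $D^s$ the static part of its Green--Kubo formula. Both are symmetric matrices. As in \cite{S18}, we take as a hypothesis the variational formula (cf.\ \cite[Part II, Section 2.2]{Sp})
\begin{equation}\label{eq:var}
\ell\cdot D\ell=\ell\cdot D^s\ell+\inf_{f\in\cD}\Big\{-2\sum_{\alpha=1}^d\ell_\alpha\langle j_\alpha|f\rangle-\langle f|\tilde Lf\rangle\Big\},\qquad \ell\in\R^d.
\end{equation}
Here $\tilde L$ is the generator induced by $L$ on the Hilbert space associated with $\langle\cdot|\cdot\rangle$, and $0\le-\langle f|\tilde Lf\rangle<\infty$ for $f\in\cD$. The following reduction is essentially the one in \cite{S18}. We include its proof for completeness.

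\begin{lemma}\label{lem:var}
Under \eqref{eq:var}, $D=D^s$ if and only if every $j_\alpha$ lies in the kernel of $\langle\cdot|\cdot\rangle$.
\end{lemma}

\begin{proof}
If every $j_\alpha$ lies in the kernel, the infimum in \eqref{eq:var} is zero for all $\ell$, so the symmetric matrices $D$ and $D^s$ agree. Conversely, suppose $D=D^s$ and let $f\in\cD$. Taking $\ell=e_\alpha$ and the test function $cf$ gives
\[
-2c\langle j_\alpha|f\rangle-c^2\langle f|\tilde Lf\rangle\ge0\qquad\text{for all }c\in\R.
\]
This forces $\langle j_\alpha|f\rangle=0$.
\end{proof}

It remains to identify the kernel. This is Theorem 1 of \cite{S18}, stated here without the hypothesis that $L^2(\nu)$ is separable.

\begin{theorem}\label{thm:main}
Let $\mu=\nu^{\Z^d}$, where $\nu$ is any probability measure. Every $f\in\cD$ with $\langle f\rangle=0$ and $\langle f|f\rangle=0$ belongs to $\fG$. Consequently, the kernel of $\langle\cdot|\cdot\rangle$ in $\cD$ is $\R\oplus\fG$, where $\R$ stands for the constant functions.
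\end{theorem}

\begin{corollary}\label{cor:main}
Under \eqref{eq:var}, $D=D^s$ if and only if the gradient condition holds. If the interaction is nearest-neighbour, that is, $L_{0,z}=0$ unless $z\in\{\pm e_1,\dots,\pm e_d\}$, this is also equivalent to $j_{0,e_\alpha}\in\fG$ for every $\alpha$.
\end{corollary}

\begin{proof}
Since $\langle j_\alpha\rangle=0$, the first claim follows from Lemma \ref{lem:var} and Theorem \ref{thm:main}. For the second, write $e=e_\alpha$. Conservation and translation invariance give $j_{0,-e}=-2L_{-e,0}\xi_{-e}=-\tau_{-e}j_{0,e}$. Hence $j_\alpha=j_{0,e}+\tau_{-e}j_{0,e}$, which differs from $2j_{0,e}$ by an element of $\fG$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

For $g,v\in\cD$ and $x\in\Z^d$, we have
\begin{equation}\label{eq:shift}
\tau_xg-g\in\fG\qquad\text{and}\qquad\langle\tau_xg|v\rangle=\langle g|v\rangle.
\end{equation}
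The first relation follows by adding the increments $\pm(\tau_{e_\alpha}\tau_yg-\tau_yg)\in\fG$ along a lattice path from $0$ to $x$. The second is a change of summation index, and it shows that $\fG$ lies in the kernel of $\langle\cdot|\cdot\rangle$.

Let $\prec$ be the lexicographic order on $\Z^d$: $x\prec y$ if the first nonzero coordinate of $y-x$ is positive. This is a total order, and translations preserve it.

\begin{proposition}\label{prop:main}
For each $f\in\cD$ with $\langle f\rangle=0$, there is $h\in\cD$ such that
\[
f-h\in\fG\qquad\text{and}\qquad\langle f|f\rangle=\langle h^2\rangle.
\]
\end{proposition}

\begin{proof}
Suppose that $f$ depends only on the sites $z_1\prec\dots\prec z_n$. Let $f_k$ be $f$ integrated over the variables $\eta_{z_{k+1}},\dots,\eta_{z_n}$. Then $f_n=f$, $f_0=\langle f\rangle=0$, and $f_k\in\cD$ by Jensen's inequality. Define
\begin{equation}\label{eq:h}
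h:=\sum_{k=1}^n\tau_{-z_k}(f_k-f_{k-1}).
\end{equation}
Without the shifts, this sum would telescope to $f$. So \eqref{eq:shift} gives $f-h\in\fG$ and $\langle f|f\rangle=\langle h|h\rangle$.

The increment $f_k-f_{k-1}$ depends only on sites $\preceq z_k$, and its integral over $\eta_{z_k}$ is zero. The shift in \eqref{eq:h} moves $z_k$ to the origin. Therefore
\[
h\text{ depends only on sites }\preceq0,\qquad\text{and}\qquad\int h\,\nu(d\eta_0)=0.
\]
If $x\prec0$, then $\tau_xh$ depends only on sites $\preceq x$, and so not on $\eta_0$. Integrating over $\eta_0$ first, we get $\langle h\,\tau_xh\rangle=0$. If $x\succ0$, then $\langle h\,\tau_xh\rangle=\langle h\,\tau_{-x}h\rangle=0$ as well. Since $\langle h\rangle=0$, we conclude that $\langle h|h\rangle=\langle h^2\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\langle f\rangle=0$ and $\langle f|f\rangle=0$, then $h=0$ in Proposition \ref{prop:main}, so $f\in\fG$.

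Applying this to $f-\langle f\rangle$ shows that the kernel is contained in $\R+\fG$. Conversely, the kernel contains the constants and, by \eqref{eq:shift}, $\fG$. The sum is direct because elements of $\fG$ have mean zero.
\end{proof}

\begin{remark}
The proof produces the functions $g_\alpha$ in $f=\sum_\alpha(\tau_{e_\alpha}g_\alpha-g_\alpha)$ as finite linear combinations of shifts of the $f_k$. In particular, they belong to $L^p(\mu)$ whenever $f$ does, for any $2\le p\le\infty$.
\end{remark}

\section{Application to stochastic energy exchange models}\label{sec:energy}

The question in \cite{S18} arose from the models of Gaspard and Gilbert \cite{GG08,GG09}; see also \cite{S16}, where the equality $D=D^s$ is studied for this class. Here $d=1$, the variable $\eta_x\in(0,\infty)$ is an energy, and $\nu$ is a Gamma distribution. Neighbouring sites exchange energy at a rate determined by their two energies, so the current has the form $j_{0,1}=J(\eta_0,\eta_1)$. For a current of this form, \eqref{eq:h} turns the gradient condition into a single explicit identity.

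\begin{corollary}
Consider a nearest-neighbour system on $\Z$ with $j_{0,1}=J(\eta_0,\eta_1)$, and put $\varphi(a):=\int J(a,b)\,\nu(db)$. Then
\[
\langle j_{0,1}|j_{0,1}\rangle=\iint\big(J(a,b)-\varphi(a)+\varphi(b)\big)^2\,\nu(da)\,\nu(db).
\]
Hence, under \eqref{eq:var}, $D=D^s$ if and only if $J(a,b)=\varphi(a)-\varphi(b)$ for $\nu\otimes\nu$-almost every $(a,b)$.
\end{corollary}

\begin{proof}
In \eqref{eq:h}, take $f=j_{0,1}$, $z_1=0$ and $z_2=1$. Then $f_1=\varphi(\eta_0)$, so
\[
h=\varphi(\eta_0)+J(\eta_{-1},\eta_0)-\varphi(\eta_{-1}),
\]
and the formula is the identity $\langle f|f\rangle=\langle h^2\rangle$. By Corollary \ref{cor:main} and Theorem \ref{thm:main}, $D=D^s$ exactly when this quantity vanishes.
\end{proof}

\end{document}
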